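\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title[Euler characteristics of Haken manifolds by elementary means]{Euler characteristics of generalized Haken manifolds by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wt}{\widetilde}
\newcommand{\gs}{\sigma}
\newcommand{\gl}{\lambda}
\newcommand{\kk}{\Bbbk}
\newcommand{\lk}{\operatorname{Lk}}
\newcommand{\GHS}{\operatorname{GHS}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\begin{abstract}
M.~Davis and A.~Edmonds expressed the Euler characteristic of a closed generalized Haken manifold as a sum of Charney--Davis quantities of flag homology spheres, one for each cell at the end of a hierarchy. We obtain this theorem from one telescoping sum and one induction on facets, without orbifolds or reflection groups. Its main consequence, that $\chi\ge 0$ in dimension 4, has rested on the $\ell^2$--homological theorem of Davis and Okun about flag 3--spheres. We prove the required inequality as well, using finite-dimensional linear algebra and the standard duality in the face ring of a homology sphere.
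\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
A Haken $n$--manifold, in the sense of B.~Foozwell and H.~Rubinstein \cite{FR}, can be reduced to a collection of cells by a sequence of cuts along essential hypersurfaces. Davis and Edmonds \cite{DE} allowed one-sided cuts and contractible pieces in place of cells. For these generalized Haken manifolds, closed and of even dimension, they proved that
\[
\chi(M)=\sum_c\gl(L_c),
\]
where $c$ runs over the pieces, the nerve $L_c$ of $c$ is a flag homology sphere, and $\gl$ is the Charney--Davis quantity. Since $\gl\ge 0$ for flag homology 3--spheres by a theorem of Davis and Okun \cite{DO}, they concluded that $\chi(M)\ge0$ in dimension 4. Edmonds \cite{E} had earlier treated ordinary Haken 4--manifolds. We give simpler proofs of all three ingredients: the formula, the flag property, and the inequality.

The formula is proved in \cite{DE} by making $M$ a right-angled orbifold, passing to a manifold cover built by reflections, cutting that cover, and converting the answer by Poincar\'e duality. We take the converted expression as a definition. A cut then changes it by a sum that telescopes, in any dimension. The count behind this step was made by Edmonds \cite[Section 5]{E} for two-sided cuts in dimension 4. For the flag property, \cite{DE} passes to the dual complex and characterizes flag complexes by their links. We intersect facets directly, which shows at the same time that the intersections are contractible.

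The inequality is the deep ingredient. The proof in \cite{DO} uses $\ell^2$--homology and Andreev's theorem on hyperbolic polyhedra. Avramidi, Okun and Schreve \cite{AOS} replaced the hyperbolic geometry by edge contractions, branched covers and skew fields in characteristic 2. Choi \cite{Choi} has now proved the Charney--Davis Conjecture in all dimensions, using universal division rings of group algebras and cup-$i$ products; see \cite[Section 9]{Links} for a connection between that work and face rings. There are also $\ell^2$--results that apply to the manifold itself: Okun and Schreve \cite{OS} study hierarchies in this way, and a recent preprint \cite{OAI} announces the Singer Conjecture for all closed aspherical 4--manifolds.

Our proof of the inequality needs no $\ell^2$--theory and no skew fields. It attaches a square-zero matrix to each vertex and estimates two ranks. The order of the steps (2--spheres, then vertex links, then duality) is that of \cite{DO}, and the reduction of 2--spheres to the octahedron is that of \cite{AOS}. The individual steps are modeled on arguments in the rigidity theory of frameworks, namely Whiteley's vertex splitting \cite{W}, Kalai's gluing of vertex stars \cite{K}, and Lee's translation into face rings \cite{L}. What makes finite matrices sufficient is a tensor product argument, Lemma~\ref{l:mix}.

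Section~\ref{s:patterns} treats cutting and Section~\ref{s:cells} treats Haken cells; together they prove the theorem of Davis and Edmonds. Section~\ref{s:spheres}, which is independent of them, proves the inequality for flag 3--spheres and is needed only for the corollary in dimension 4. The results are assembled in Section~\ref{s:euler}.

\section{Boundary Patterns and Cutting}\label{s:patterns}
Our definitions are those of \cite{DE}. Manifolds are compact and topological.

\subsection{Boundary patterns}
A (complete) \emph{boundary pattern} on an $n$--manifold $M$ is a finite cover of $\partial M$ by connected $(n-1)$--manifolds, the \emph{facets}, any $k$ of which meet in an $(n-k)$--manifold or not at all. Locally the facets meet like the walls of $\mathbb R^{n-k}\times[0,\infty)^k$. A facet $E$ carries an induced pattern, consisting of the components of its intersections with the other facets.

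For a set $\gs$ of $|\gs|$ facets, let $S_\gs$ be their intersection, with $S_\emptyset=M$. The sets $\gs$ with $S_\gs\ne\emptyset$ form a simplicial complex, the \emph{nerve} $L_M$. Let $M^{(k)}$ be the disjoint union of the $S_\gs$ with $|\gs|=k$, and put
\begin{equation}\label{e:mu}
\mu(M)=\sum_{k\ge0}(-1/2)^k\chi(M^{(k)})=\sum_{\gs\in L_M}(-1/2)^{|\gs|}\chi(S_\gs).
\end{equation}
If $M$ is closed, then $\mu(M)=\chi(M)$. (This sum appears in \cite{DE} as $(-1)^n$ times an orbifold Euler characteristic. We do not use that interpretation.)

\subsection{Cutting}
A \emph{hypersurface} $F\subset M$ is a properly embedded, locally flat submanifold of codimension one, transverse to every $S_\gs$. It may be one-sided. Cutting along $F$ gives a manifold $M\odot F$ in which $F$ has been replaced by its normal double cover $\wt F$. The facets of $M\odot F$ are the components of $\wt F$ and the pieces into which the old facets are cut.

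\begin{lemma}\label{l:cut}
$\mu(M\odot F)=\mu(M)$.
\end{lemma}

\begin{proof}
Replacing $F$ by a double cover replaces $\chi(F)$ by $2\chi(F)$, so
\[
\chi(M\odot F)=\chi(M)+\chi(F).
\]
The same holds for the hypersurface $F^{(k)}=\bigsqcup_{|\gs|=k}(F\cap S_\gs)$ in $M^{(k)}$. Put $F^{(-1)}=\emptyset$.

Distinct components of $\wt F$ are disjoint, as are distinct pieces of one old facet. Hence $k$ facets of $M\odot F$ with a common point come either from $k$ old facets, or from $k-1$ old facets and $\wt F$. Thus $(M\odot F)^{(k)}$ is the disjoint union of $M^{(k)}\odot F^{(k)}$ and a double cover of $F^{(k-1)}$, and
\[
\chi\bigl((M\odot F)^{(k)}\bigr)=\chi(M^{(k)})+\chi(F^{(k)})+2\chi(F^{(k-1)}).
\]
Multiply by $(-1/2)^k$ and sum over $k$. The terms involving $F$ cancel in pairs.
\end{proof}

\section{Haken Homotopy Cells}\label{s:cells}

\subsection{Cells and hierarchies}
A boundary pattern is \emph{useful} if every null-homotopic loop made of one, two or three arcs in distinct facets bounds a standard singular disk in the boundary. Standard means that the disk is divided among those facets by nothing, by an arc, or by a triod, respectively. On a simply connected manifold this says:
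\begin{enumerate}
\item[(U1)] every facet is simply connected;
\item[(U2)] a nonempty intersection of two facets is connected;
\item[(U3)] three facets that meet pairwise have a common point.
\end{enumerate}
Indeed, the arc gives the path required in (U2), and the center of the triod gives the point in (U3). Conversely, (U2) and (U3) provide the arc or triod, and (U1) fills in the disk.

A \emph{Haken homotopy $n$--cell} is a point if $n=0$. For $n>0$ it is a contractible $n$--manifold with a useful pattern whose facets are Haken homotopy $(n-1)$--cells. A \emph{hierarchy} is a sequence of cuts along essential hypersurfaces, through manifolds with useful patterns, that ends in a disjoint union of Haken homotopy cells. A \emph{generalized Haken manifold} is a manifold with a useful pattern that admits a hierarchy. The only property of a hierarchy that we use is how it ends.

\subsection{The nerve of a cell}
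A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices is a simplex. In a flag complex each link is a full subcomplex, and so is again flag. An $(n-1)$--dimensional complex is a \emph{generalized homology sphere}, or $\GHS^{n-1}$, if for each simplex $\gs$, including $\emptyset$, the link $\lk\gs$ has the homology of $S^{n-|\gs|-1}$.

\begin{lemma}\label{l:helly}
If $\gs$ is a set of pairwise intersecting facets of a Haken homotopy cell, then $S_\gs$ is nonempty and contractible.
\end{lemma}

\begin{proof}
We use induction on $|\gs|$, for all cells at once. The case $\gs=\emptyset$ is clear. Otherwise choose $E\in\gs$. By (U2) the sets $E\cap E'$, for $E'\in\gs-\{E\}$, are facets of the Haken homotopy cell $E$. By (U3) they meet pairwise. Their intersection in $E$ is $S_\gs$, so the inductive hypothesis applies.
\end{proof}

\begin{theorem}\label{t:flag}
An $n$--manifold $c$ with boundary pattern is a Haken homotopy cell if and only if $L_c$ is flag and $S_\gs$ is contractible for all $\gs\in L_c$. In that case $L_c$ is a $\GHS^{n-1}$.
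\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{l:helly}. Conversely, the two conditions imply (U1)--(U3) and are inherited by each facet $E$, whose nerve is $\lk E$. So $c$ is a Haken homotopy cell by induction on $n$.

For $\gs\in L_c$, the sets $S_{\gs\cup\{E\}}$, with $E$ a vertex of $\lk\gs$, cover $\partial S_\gs$. This cover has nerve $\lk\gs$, and its nonempty intersections are contractible. By Mayer--Vietoris, $\lk\gs$ has the homology of $\partial S_\gs$. The latter bounds a contractible $(n-|\gs|)$--manifold, so it has the homology of $S^{n-|\gs|-1}$.
\end{proof}

\section{Flag 3--Spheres}\label{s:spheres}
The \emph{Charney--Davis quantity} of a finite simplicial complex $L$ is
\[
\gl(L)=\sum_{\gs\in L}(-1/2)^{|\gs|},
\]
where the empty simplex contributes 1. We show that $\gl(L)\ge0$ when $L$ is a flag $\GHS^3$. Fix an infinite field $\kk$ of characteristic 2.

\subsection{Frames and flexes}
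A \emph{frame} $p$ on a finite simplicial complex $K$ is a finite-dimensional $\kk$--vector space $V\neq0$ with an endomorphism $p_v$ for each vertex $v$, such that
\[
p_v^2=0\ \text{ for each vertex }v,\qquad p_up_v=p_vp_u\ \text{ for each edge }uv.
\]
A \emph{flex} is a family of vectors $z_v\in V$ such that
\[
p_vz_v=0\ \text{ for each vertex }v,\qquad p_uz_v=p_vz_u\ \text{ for each edge }uv.
\]
Each $y\in V$ gives a \emph{trivial} flex $z_v=p_vy$. The frame is \emph{rigid} if its space of flexes has dimension at most $\dim V$. It \emph{separates} two vertices $a,b$ if $\ker p_a\cap\ker p_b=0$. If a rigid frame separates some pair, then the map $y\mapsto(p_vy)$ is injective, and therefore all flexes are trivial.

Any two nonadjacent vertices $a,b$ are separated by the \emph{basic frame}
\[
V=\kk^2,\qquad p_a=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad p_b=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad p_v=0\ \text{ for }v\ne a,b.
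\]

A \emph{rank condition} on a frame is an inequality
\[
\rank\Bigl(\sum_v T_v\otimes p_v\colon X\otimes V\to Y\otimes V\Bigr)\ge\alpha\dim V,
\]
where the number $\alpha$ and the linear maps $T_v\colon X\to Y$ of finite-dimensional spaces are fixed in advance. Separating a given pair is a rank condition. So is having a rigid restriction to a given subcomplex, since the flexes form the kernel of a map of this type.

\begin{lemma}\label{l:mix}
If each of finitely many rank conditions is satisfied by some frame on $K$, then one frame satisfies them all.
\end{lemma}

\begin{proof}
Let the frame $p^i$ on $V_i$ satisfy the $i$th condition, $1\le i\le r$. For $t\in\kk^r$, define operators on $V_1\otimes\dots\otimes V_r$ by
\[
p_v=\sum_i t_i\,(1\otimes\dots\otimes p^i_v\otimes\dots\otimes1).
\]
They form a frame, because operators on different factors commute and $2=0$. When $t$ is the $i$th basis vector, this frame is a direct sum of copies of $p^i$. Hence the $i$th condition holds on a nonempty Zariski open subset of $\kk^r$. Since $\kk$ is infinite, these subsets have a common point.
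\end{proof}

\subsection{Rigidity of flag 2--spheres}
In a flag 2--sphere every vertex has degree at least 4, and the ends of every edge have exactly two common neighbors, which are nonadjacent. A \emph{square} is a 4--cycle without diagonals. The next lemma is well known, and the argument is essentially the one in \cite[Section 4]{AOS}.

\begin{lemma}\label{l:contract}
A flag 2--sphere $K$ other than the octahedron has an edge whose contraction is a flag 2--sphere.
\end{lemma}

\begin{proof}
Suppose that every edge lies in a square. Among the disks bounded by squares choose a smallest one, $\Delta$. It has an interior vertex $w$. No edge joins two interior vertices: a square through such an edge would leave $\Delta$ by minimality, so it would also have a vertex outside $\Delta$ and two on $\partial\Delta$, five in all. Hence $\lk w$ is the square $\partial\Delta=aba'b'$. Squares through $wa$ and $wb$ must have the form $wasa'$ and $wbs'b'$, with $s,s'$ outside the star of $w$. They cross at $w$, so $s=s'$ by the Jordan curve theorem. Then $K$ contains, and so equals, the octahedron on $w,s,a,a',b,b'$, contrary to hypothesis.

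Thus some edge $uv$ lies in no square. As $u$ and $v$ have just two common neighbors, the contraction $K/uv$ is a simplicial 2--sphere. Each of its 3--cycles is the image of a 3--cycle of $K$, for otherwise it would be the image of a square through $uv$. So each 3--cycle spans a triangle. Finally, $K$ has at least six vertices, so $K/uv$ is not the boundary of a tetrahedron. It is therefore flag.
\end{proof}

\begin{proposition}\label{p:two}
Every flag 2--sphere $K$ has a rigid frame.
\end{proposition}

\begin{proof}
On the octahedron take the basic frame of two opposite vertices $a,b$. For a flex $z$ and any other vertex $v$ we have $p_az_v=p_bz_v=0$, so $z_v=0$. Each of $z_a,z_b$ is confined to a line, so the frame is rigid.

Otherwise, contract an edge $uv$ to a vertex $w$ as in Lemma~\ref{l:contract}, and let $a,b$ be the common neighbors of $u$ and $v$. They remain nonadjacent in $K/uv$. By induction on the number of vertices and Lemma~\ref{l:mix}, $K/uv$ has a rigid frame that separates $a,b$. Setting $p_u=p_v=p_w$ makes it a frame on $K$. A flex $z$ of this frame satisfies
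\[
p_az_u=p_wz_a=p_az_v,\qquad p_bz_u=p_wz_b=p_bz_v,
\]
so $z_u=z_v$. Thus every flex on $K$ comes from a flex on $K/uv$, and the frame on $K$ is rigid.
\end{proof}

\subsection{Gluing the links}

\begin{proposition}\label{p:three}
Every flag $\GHS^3$ $L$ has a frame all of whose flexes are trivial.
\end{proposition}

\begin{proof}
Each vertex link is a flag $\GHS^2$, hence a flag 2--sphere, and so has a rigid frame. Since the link is a full subcomplex, this frame extends by zero to a frame on $L$. By Lemma~\ref{l:mix}, a single frame on $L$ is rigid on every vertex link and separates every nonadjacent pair.

Let $z$ be a flex. Its restriction to $\lk v$ is the trivial flex of some $y_v\in V$. For an edge $uv$, the flag circle $\lk(uv)\subset\lk u\cap\lk v$ contains nonadjacent vertices $a,b$. Both $p_a$ and $p_b$ kill $y_u-y_v$, so $y_u=y_v$. Since $L$ is connected, $y_v$ is independent of $v$. Every vertex lies in some vertex link, so $z$ is trivial.
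\end{proof}

\subsection{The inequality}
The \emph{face ring} $R$ of $L$ is the graded polynomial ring over $\kk$ on variables $x_v$, modulo the monomials whose support is not a simplex. We use the textbook fact that the face ring of any $\GHS^3$, flag or not, is Gorenstein \cite[Chapter II, Sections 1, 4 and 5]{S}. Explicitly, $R$ has a regular sequence of four linear forms, the quotient by them is $A=A_0\oplus\dots\oplus A_4$ with $A_4\cong\kk$, and the products $A_i\times A_{4-i}\to A_4$ are perfect pairings.

Put $h_i=\dim A_i$. Computing the Hilbert series of $R$ in two ways gives
\[
\sum_{\gs\in L}\Bigl(\frac t{1-t}\Bigr)^{|\gs|}=\frac{h_0+h_1t+\dots+h_4t^4}{(1-t)^4}.
\]
Since $h_0=h_4=1$ and $h_1=h_3$, at $t=-1$ this reads
\begin{equation}\label{e:h}
16\,\gl(L)=h_2-2(h_1-1).
\end{equation}

\begin{theorem}[Davis and Okun]\label{t:DO}
If $L$ is a flag $\GHS^3$, then $\gl(L)\ge0$.
\end{theorem}

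\begin{proof}
A frame on $L$ defines an operator $d=\sum_v x_v\otimes p_v$ of degree one on $R\otimes V$. The monomials $x_v^2$ and $x_ux_v$, for vertices $v$ and edges $uv$, form a basis of $R_2$. So the frame equations say that $d^2=0$, the cycles $\sum x_v\otimes z_v$ of degree one are the flexes, and the boundaries are the trivial flexes. For the frame of Proposition~\ref{p:three}, the complex $R\otimes V$ is therefore exact in degree one.

This exactness survives division by a linear nonzerodivisor $\theta$. Indeed, suppose that $z,z'$ have degree one and $dz=\theta z'$. Then $\theta\,dz'=0$, so $dz'=0$ and $z'=dy$ for some $y\in V$. Thus $z-\theta y$ is a cycle, hence a boundary. After four such divisions we find that $A\otimes V$ is exact in degree one. Since $A_0=\kk$, it follows that
\begin{equation}\label{e:r1}
\rank(d\colon A_1\otimes V\to A_2\otimes V)\ge(h_1-1)\dim V.
\end{equation}
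The transposes of the $p_v$ form a frame on $V^*$. Under the perfect pairings of $A$, the transpose of the map in \eqref{e:r1} is the map $d\colon A_2\otimes V^*\to A_3\otimes V^*$ of that frame. So some frame satisfies
\begin{equation}\label{e:r2}
\rank(d\colon A_2\otimes V\to A_3\otimes V)\ge(h_1-1)\dim V.
\end{equation}
Both \eqref{e:r1} and \eqref{e:r2} are rank conditions, so by Lemma~\ref{l:mix} they hold for one and the same frame. As $d^2=0$, the two ranks add up to at most $\dim(A_2\otimes V)=h_2\dim V$. Hence $h_2\ge2(h_1-1)$, and \eqref{e:h} completes the proof.
\end{proof}

\begin{remark}
The operators $1+p_v$ represent the right-angled Coxeter group of $L$, and flexes are its 1--cocycles. Proposition~\ref{p:three} is thus a finite-dimensional counterpart of the vanishing of the first $\ell^2$--Betti number in \cite{DO}. The operator $d$ is the usual Koszul duality differential; compare \cite{Fr}.
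\end{remark}

\section{The Euler Characteristic Sign Conjecture}\label{s:euler}
The Sign Conjecture predicts that $(-1)^m\chi(M)\ge0$ for every closed aspherical $2m$--manifold. The Charney--Davis Conjecture \cite{CD} is the statement that $(-1)^m\gl(L)\ge0$ for every flag $\GHS^{2m-1}$. The two are connected by the main theorem of \cite{DE}, which we state without restriction on the dimension or the boundary.

\begin{theorem}[Davis and Edmonds]\label{t:main}
Let $M$ be a generalized Haken $n$--manifold, and let $c$ run over the cells at the end of a hierarchy. Then each $L_c$ is a flag $\GHS^{n-1}$, and $\mu(M)=\sum_c\gl(L_c)$. In particular, if $M$ is closed, then
\[
\chi(M)=\sum_c\gl(L_c).
\]
\end{theorem}

\begin{proof}
Applying Lemma~\ref{l:cut} to each cut gives $\mu(M)=\sum_c\mu(c)$. By Theorem~\ref{t:flag}, $L_c$ is a flag $\GHS^{n-1}$ and $\chi(S_\gs)=1$ for all $\gs\in L_c$. So $\mu(c)=\gl(L_c)$ by \eqref{e:mu}.
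\end{proof}

\begin{corollary}\label{c:sign}
If the Charney--Davis Conjecture holds in dimension $2m-1$, then $(-1)^m\chi(M)\ge0$ for every closed generalized Haken $2m$--manifold $M$.
\end{corollary}

For $m=2$ the hypothesis is Theorem~\ref{t:DO}. For $m>2$ it follows from \cite[Theorem 1.2]{Choi}, which we neither use nor reprove. The converse of Corollary~\ref{c:sign} follows by applying Theorem~\ref{t:main} to the reflection group manifolds of \cite[Section 3.6]{DE}, whose terminal cells all have a prescribed flag nerve; we have nothing to add to the construction of those examples.

Theorems~\ref{t:DO} and~\ref{t:main} together give the result in dimension 4.

\begin{corollary}
Every generalized Haken $4$--manifold $M$ satisfies $\mu(M)\ge0$. If $M$ is closed, then $\chi(M)\ge0$.
\end{corollary}

\end{document}
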